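# Exact stability window of the vibrating transition state and onset of recrossing in the three-body Lennard-Jones system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate theory and simulations indicate that vibration can hold three planar Lennard-Jones particles near their straight saddle conformation. We prove this for the true 12-6 potential and determine the energy at which it begins. The in-phase vibration is linearly stable if and only if $E_1<E<E_2$, where $E_1\simeq-1.939\,\epsilon_{\rm LJ}$ and $E_2\simeq-1.729\,\epsilon_{\rm LJ}$ are roots of explicit continued fractions. At all but finitely many energies in this window, a set of trajectories of positive measure stays near the straight conformation forever. For $E\le E_1$ no excitation stabilizes it: almost every trajectory bends by more than $\pi/3$, and none recrosses the dividing surface before doing so. Below the evaporation energy, transition state theory is locally exact precisely for $E\le E_1$.

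## I. INTRODUCTION

A saddle of the potential energy repels slow motion, but fast vibration can keep a system close to it. The Kapitza pendulum [1] is the classical driven example. In isolated bead-spring chains the internal vibration has the same effect, which is called dynamically induced conformation (DIC) [2–4].

Yamaguchi [5] applied this idea to three identical Lennard-Jones particles on the plane. Their straight conformation is the transition state between two triangular isomers. Averaging over the bond vibration gave a stability index, according to which a sufficiently strong in-phase excitation stabilizes the transition state. Molecular dynamics agreed with the index apart from a shift of the boundary. Regular motion near the saddles of small clusters had been observed numerically by Hinde and Berry [6]. Reference [4] describes the stabilized state as a stable periodic orbit, but we know of no proof.

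The theory of Ref. [5] has three limitations:

- It uses a harmonic approximation and expands in a parameter whose value is fixed by the potential.
- It assumes that the ratio of the two mode energies is constant.
- It does not decide whether stabilization is temporary or permanent.

In this article we remove all three. Theorem 1 gives the exact window of linear stability of the in-phase vibration, including an upper edge that the averaged theory does not contain. Theorem 2 excludes DIC up to the lower edge, for every kind of excitation and for finite bending angles. Theorem 3 establishes permanent stabilization inside the window.

These results also locate the onset of recrossing in transition state theory (TST). Pechukas and Pollak [7] gave a criterion for exactness of TST in two degrees of freedom. Changes in the stability of transition states at higher energy have been studied numerically for the hydrogen exchange reaction [8–10]. Here a sharp threshold is proved for a system with three degrees of freedom.

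The tools are classical: continued fractions for Ince's equation [11], a monotone function in the manner of Chetaev [12], and Kolmogorov-Arnold-Moser (KAM) theory [13–15]. No simulation is used. Every decimal below is obtained by elementary arithmetic from two rational constants.

Section II sets up the model. Sections III, IV and V contain the three theorems, Sec. VI treats the reaction rate, and Sec. VII is a summary. The appendices supply the estimates.

## II. MODEL

### A. Internal coordinates

Three unit masses interact through $U(r)=4\epsilon_{\rm LJ}[(\sigma/r)^{12}-(\sigma/r)^6]$. As in Ref. [5], the total momentum and angular momentum vanish. The unit of length is the bond length $l^\ddagger\simeq1.121\sigma$ of the saddle, and the unit of energy is chosen so that

$$
U(r)=\frac{B}{12}r^{-12}-\frac A6r^{-6},\qquad A=\frac{128}{129},\quad B=\frac{8192}{8193}. \tag{1}
$$

Then $\epsilon_{\rm LJ}=A^2/(12B)$. We also use

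$$
k(r)=\frac{U'(r)}r,\qquad W(l)=U(l)+\tfrac12U(2l)=\frac{l^{-12}}{12}-\frac{l^{-6}}6 .
$$

Let the two bond lengths be $l_{1,2}=l\pm z$, with conjugate momenta $s\pm d$. Let $\phi$ be the bending angle, with momentum $p$, so that $\phi=0$ is straight and $\phi=\pm2\pi/3$ at the minima. Put

$$
\begin{gathered}
C=\cos\phi,\quad S=\sin\phi,\quad w=1-C,\quad \lambda=l_1l_2,\quad \zeta=z/l,\\
n=l^2/\lambda=(1-\zeta^2)^{-1},\quad \rho=p/l,\quad g=4n^2-2n+nC .
\end{gathered}
$$

The Hamiltonian of Ref. [5] becomes $H=K+V$ with

$$
\begin{aligned}
K&=(2-C)s^2+(2+C)d^2+2n(s+\zeta d)S\rho+g\rho^2,\\
V&=U(l_1)+U(l_2)+U(l_3),\qquad l_3^2=4l^2-2w\lambda .
\end{aligned}\tag{2}
$$

The invariant set $\phi=p=0$ consists of the *collinear* motions.

For local questions we use Jacobi coordinates in the frame of the end particles, $\mathbf r_3-\mathbf r_1=(2x,0)$ and $\mathbf r_2-\frac12(\mathbf r_1+\mathbf r_3)=\sqrt3\,(Z,Y)$. Halving the Lagrangian gives the equivalent Hamiltonian

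$$
\frac H2=\frac{p_x^2+p_Z^2+p_Y^2}{2}+\frac{(Zp_Y-Yp_Z)^2}{2x^2}+\frac V2 . \tag{3}
$$

It is invariant under a change of sign of $(Z,p_Z)$ and, separately, of $(Y,p_Y)$.

### B. In-phase orbit

On the invariant plane $Z=p_Z=Y=p_Y=0$ we have $x=l$ and $\ddot l=-W'(l)$. The bounded motions are the *in-phase orbits* $\mathcal O_E$. They are given exactly by

$$
u\equiv l^{-6}=1+e\cos\theta,\qquad \dot\theta=\sqrt6\,u^{7/6},\qquad 0<e<1, \tag{4}
$$

and their energy is

$$
E=-\frac{1-e^2}{6}=-\frac{16641}{8193}(1-e^2)\,\epsilon_{\rm LJ}. \tag{5}
$$

The saddle is $e=0$. Evaporation of a particle requires $E\ge-\epsilon_{\rm LJ}$, a value reached at $e\simeq0.71$.

## III. LINEAR STABILITY OF THE IN-PHASE ORBIT

### A. Stability window

The variational equations along $\mathcal O_E$ decouple into $\ddot Y=-3k(l)Y$ for bending and $\ddot Z=-3U''(l)Z$ for the antiphase mode. With $\theta$ as the independent variable, both are Ince equations:

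$$
u\xi''+\tfrac76u'\xi'+(\alpha u+\beta)\xi=0,\qquad
(\alpha,\beta)=\begin{cases}(-B/2,\;A/2)&\text{bending},\\ (13B/2,\;-7A/2)&\text{antiphase}.\end{cases} \tag{6}
$$

Denote their monodromy matrices by $M_b$ and $M_a$.

**Theorem 1.** *There are numbers $e_1\in(0.2126,0.2127)$ and $e_2\in(0.3859,0.3860)$ with the following properties.*

*(a) ${\rm Tr}\,M_b>2$ for $0<e<e_1$, and $|{\rm Tr}\,M_b|<2$ for $e_1<e\le3/4$.*

*(b) $|{\rm Tr}\,M_a|<2$ for $0<e<e_2$, and ${\rm Tr}\,M_a<-2$ for $e_2<e<1$.*

*In the whole family, $\mathcal O_E$ is linearly stable if and only if $E_1<E<E_2$, where the energies corresponding to $e_1,e_2$ satisfy*

$$
-1.9394<E_1/\epsilon_{\rm LJ}<-1.9392,\qquad -1.7287<E_2/\epsilon_{\rm LJ}<-1.7284 . \tag{7}
$$

Suppose that both bonds are released from rest at the length $l^\ddagger+\delta l$. The window is then approximately

$$
0.046<\delta l/\sigma<0.095\qquad\text{or}\qquad -0.059<\delta l/\sigma<-0.035 .
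$$

The index of Ref. [5] gives $|\delta l|/\sigma>0.040$. The two lower edges thus quantify the asymmetry between extension and contraction that was noticed there.

The upper edge is a $3{:}2$ parametric resonance, which transfers energy to the antiphase mode. The run that leaves the straight conformation at $t\simeq800$ in Ref. [5] has $E\simeq-1.49\,\epsilon_{\rm LJ}$ and lies above this edge.

### B. Proof of Theorem 1

A periodic or antiperiodic solution is a series $\xi=\sum a_j\exp(ij\theta)$ with $j\in\mathbb Z$ or $j\in\mathbb Z+\frac12$. Substitution in Eq. (6) gives

$$
\delta_ja_j+\tfrac e2\left[P(j-1)a_{j-1}+P(-j-1)a_{j+1}\right]=0, \tag{8}
$$

where $\delta_j=j^2-\alpha-\beta$ and $P(j)=j^2+\frac76j-\alpha$. Put $y=e^2/4$ and $b_j=P(j)P(-j-1)$. For both equations $b_j>0$ at every integer or half-integer $j$.

Appendix A shows that Eq. (8) has a unique decaying tail, up to a constant factor. It satisfies $R_ja_j=-\frac e2P(j-1)a_{j-1}$, with the convergent continued fraction

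$$
R_j=\delta_j-\frac{y\,b_j}{R_{j+1}} . \tag{9}
$$

Equation (6) is even in $\theta$, so we may take $a_{-j}=\pm a_j$. The lowest row of Eq. (8) then gives

$$
\begin{aligned}
&\text{even periodic:}&&\delta_0R_1-2yb_0=0,\\
&\text{odd periodic:}&&R_1=0,\\
&\text{even or odd antiperiodic:}&&R_{1/2}\pm\tfrac e2P(-\tfrac12)=0 .
\end{aligned}\tag{10}
$$

The roots are found in Appendix A. For bending and $e\le3/4$, the four conditions have just one root $e_1$, which is even periodic. For the antiphase mode and $e<1$, they have just one root $e_2$, which is odd antiperiodic. In both cases the left-hand side changes sign at the root.

Now write Eq. (6) as $(u^{7/6}\xi')'+u^{1/6}(\alpha u+\beta)\xi=0$ and regard $\beta$ as a spectral parameter. Suppose that $\beta$ is not a periodic or antiperiodic eigenvalue. The oscillation theorem [16] states that $|{\rm Tr}\,M|<2$ exactly when an odd number of these eigenvalues, counted with multiplicity, lie below $\beta$.

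At $e=0$ the eigenvalues are given by $\alpha+\beta=j^2$. The count is $0$ for bending, where $\alpha+\beta<0$. It is $7$ for the antiphase mode, where $\alpha+\beta\simeq3.026$. By continuity it can change only at $e_1$ or $e_2$, respectively.

At the root, $\beta$ is a simple eigenvalue and lies on one continuous branch $\beta_*(e)$. The sign change in Eq. (10) persists under small changes of $\beta$, so $\beta_*(e)-\beta$ takes both signs near the root. Since it vanishes only at the root, it changes sign there, and the count changes by one.

This proves (a) and (b); the sign of the trace is fixed by its value $2$ at $e_1$ and $-2$ at $e_2$. At the roots themselves the eigenvalue is simple, so the monodromy matrix is a nontrivial Jordan block and the orbit is linearly unstable. ∎

## IV. ABSENCE OF STABILIZATION BELOW THE WINDOW

Theorem 1 concerns one orbit at each energy. It leaves open whether a mixture of modes, or a motion with finite bending, can be trapped below $E_1$. We call the region $|\phi|\le\pi/3$ the *strip*. It extends halfway to the minima.

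**Theorem 2.** *Let $-1/6<E\le E_1$.*

*(a) A noncollinear trajectory that meets $\phi=0$ enters the strip through one end and leaves it through the other in finite time. It crosses $\phi=0$ exactly once in between.*

*(b) Only collinear trajectories stay in the strip for all $t\in\mathbb R$. Those that stay for all $t\ge0$ have Liouville measure zero.*

### A. A monotone function

The proof uses the marginal bending solution at $E_1$ to construct a function that increases along all noncollinear trajectories in the strip.

At $e=e_1$ the even periodic solution of Eq. (6) is an analytic function $\xi=\Xi(u)$ near $[1-e_1,1+e_1]$. Its linear equation in $u$ is singular only at $0$ and $1\pm e_1$, so $\Xi$ extends analytically to all $u>0$. With $u=l^{-6}$, define functions of $l$ by

$$
f=-\frac12-\frac{u}{\Xi}\frac{d\Xi}{du},\qquad F=lf,\qquad \Gamma=1+\frac{dF}{dl}+4f+6f^2 . \tag{11}
$$

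Equation (6) is equivalent to the Riccati equation

$$
\Gamma\,(E_1-2W)=FW'+l^2k(2l). \tag{12}
$$

Appendix B shows that $f$ has no pole in the accessible part of the strip. The function we need is

$$
\mathcal L=pS-F(l)\,s\,S^2 . \tag{13}
$$

Put $g_1=2n^3(1+3\zeta^2)+n^2C$, and let a subscript $l$ denote the derivative at fixed $z$ and $\phi$. Hamilton's equations include

$$
\begin{aligned}
\dot l&=(2-C)s+nS\rho,\qquad l\dot\phi=2n(s+\zeta d)S+2g\rho,\\
l\dot s&=n^2[(1+\zeta^2)s+2\zeta d]S\rho+g_1\rho^2-\tfrac12lV_l,\\
\dot p&=-S(s^2-d^2)-2nC(s+\zeta d)\rho+nS\rho^2+\lambda k(l_3)S .
\end{aligned}
$$

We differentiate Eq. (13), add the vanishing quantity $\Gamma S^2(K+V-E)$, and eliminate $dF/dl$ by Eq. (11). The result is the exact identity

$$
\dot{\mathcal L}=2gC(\rho-fSs)^2+S^2(\mathcal Q+\mathcal P). \tag{14}
$$

Its kinetic and potential parts are

$$
\begin{aligned}
\mathcal Q={}&\left[w+4f(2-C-nC)+2f^2(6-3C-gC)\right]s^2-4nCf\zeta\,sd\\
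&+[1+(2+C)\Gamma]d^2+(n-fg_1+g\Gamma)\rho^2\\
&+n\left[1+\Gamma+(5-2n)f+6f^2\right]S\rho s+2n\zeta(\Gamma-nf)S\rho d,\\[2pt]
\mathcal P={}&\Gamma(V-E)+\tfrac12FV_l+\lambda k(l_3).
\end{aligned}\tag{15}
$$

Appendix B proves that, in the strip and for $E\le E_1$,

$$
\mathcal Q\ge-0.002z^2,\qquad \mathcal P\ge0.0005w+0.2z^2 . \tag{16}
$$

Since $g\ge2+C$ and $C\ge1/2$, we obtain

$$
\dot{\mathcal L}\ge\tfrac52(\rho-fSs)^2+0.0005\,wS^2 . \tag{17}
$$

### B. Proof of Theorem 2

The part of the energy surface in the strip is compact, by Appendix B. Hence $|\mathcal L|\le{\rm const}\,|S|$ there. The right-hand side of Eq. (17) vanishes only at $\phi=p=0$, so $\mathcal L$ increases strictly along noncollinear trajectories. Since $\mathcal L=0$ at $\phi=0$, there is at most one crossing during each stay in the strip.

Once $\mathcal L>0$, the quantity $|S|$ is bounded away from zero, and so is $\dot{\mathcal L}$. As $\mathcal L$ is bounded, the trajectory leaves the strip in finite time. If $\mathcal L<0$, the same argument applies backward in time. A crossing is transversal because $p\ne0$ there. This proves (a) and the first part of (b).

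The set trapped for $t\ge0$ has finite measure and is mapped into itself by the measure-preserving flow. It therefore has the same measure as the intersection of its forward images. That intersection is trapped for all $t$, so it is collinear and has measure zero. ∎

## V. PERMANENT STABILIZATION INSIDE THE WINDOW

**Theorem 3.**

*(a) For all but finitely many $E\in(E_1,E_2)$, the invariant three-dimensional tori on the energy surface fill a set of Lebesgue density one at $\mathcal O_E$. In particular, for every $\delta>0$, a set of trajectories of positive measure satisfies $|\phi(t)|<\delta$ for all $t$. The flow on the energy surface is not ergodic.*

*(b) Within the isosceles motions $Z=p_Z=0$, the orbit $\mathcal O_E$ is orbitally Lyapunov stable for all but finitely many $e\in(e_1,3/4]$.*

We use the following form of the KAM theorem [13–15]. Let an analytic symplectic map have an elliptic fixed point with multipliers $\exp(\pm i\vartheta_j)$. Assume that $\sum k_j\vartheta_j\notin2\pi\mathbb Z$ for integers with $0<\sum|k_j|\le4$. Assume also that the quartic part of the Birkhoff normal form, the *twist*, is a nondegenerate quadratic form in the actions. Then invariant Lagrangian tori have density one at the fixed point. For a map of the plane they are curves surrounding the point, which is therefore stable.

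The twist is not explicit inside the window. We instead continue it analytically to the saddle, through the range in which the orbit is unstable. Checking nondegeneracy in a solvable limit is a familiar strategy; see, for example, Ref. [17]. A recent preprint [18] obtains tori of positive measure from a Diophantine condition alone. That result does not assert density one, and we do not use it.

### A. An analytic twist determinant

Consider the Poincaré map of Eq. (3) at fixed energy on the section $p_x=0$, $x<1$. It is analytic in $e\in(0,1)$ and commutes with the two sign changes. Hence it has the form

$$
M\circ(\mathrm{id}+J\nabla\Theta+\text{terms of degree}\ge5),\qquad M=M_a\oplus M_b .
$$

Here $J$ is the symplectic matrix, and $\Theta$ is a homogeneous quartic polynomial whose coefficients are analytic in $e$.

On the plane $(q,p)$ of mode $j=a,b$, define the operator

$$
L_j=(M_j)_{12}\,\partial_q^2+[(M_j)_{22}-(M_j)_{11}]\,\partial_q\partial_p-(M_j)_{21}\,\partial_p^2 .
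$$

Its coefficient matrix is $(M_j-\frac12{\rm Tr}\,M_j)J^{-1}$. It is therefore covariant under linear symplectic changes of this plane, and it commutes with composition by $M_j$. The numbers

$$
\tau_{ij}=L_iL_j\Theta,\qquad \mathcal D=\tau_{aa}\tau_{bb}-4\tau_{ab}^2 \tag{18}
$$

are analytic on all of $0<e<1$.

They are also invariant under symplectic changes of coordinates that respect the two symmetries. The linear part of such a change is block diagonal and is covered by covariance. A nonlinear change adds to $\Theta$ a term $G-G\circ M$ with $G$ quartic, and $L_iL_j$ annihilates this term.

When $M_j$ is the rotation by $\vartheta_j$, we have $L_j=\sin\vartheta_j\,(\partial_q^2+\partial_p^2)$. For a normal form $\Theta=t_{aa}I_a^2+t_{ab}I_aI_b+t_{bb}I_b^2$ in the actions $I_j=(q^2+p^2)/2$, this gives

$$
\tau_{bb}=16t_{bb}\sin^2\vartheta_b,\qquad \mathcal D=64\,(4t_{aa}t_{bb}-t_{ab}^2)\sin^2\vartheta_a\sin^2\vartheta_b . \tag{19}
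$$

Thus $\mathcal D\ne0$ is the twist condition for (a), and $\tau_{bb}\ne0$ is the one for (b).

### B. Proof of Theorem 3

Appendix C shows that $\mathcal D$ and $\tau_{bb}$ have nonzero limits as $e\to0$. Being analytic, they have finitely many zeros in $[e_1,3/4]$.

A resonance implies $\cos k_a\vartheta_a=\cos k_b\vartheta_b$. Both sides are polynomials in the traces, so they are analytic on $0\le e<1$. At $e=0$ the angle $\vartheta_b$ is imaginary and nonzero, while $\vartheta_a/2\pi\simeq1.740$. The equality fails there whenever $0<|k_a|+|k_b|\le4$. These resonances therefore exclude only finitely many further values of $e$.

Theorem 1 supplies ellipticity, and the KAM theorem gives the tori. Those close to $\mathcal O_E$ form an invariant set of positive measure that avoids the wells, which excludes ergodicity. In (b) the surrounding invariant curves persist at nearby energies, so stability also holds for perturbations that change $E$. ∎

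## VI. REACTION RATE

The TST rate in Ref. [5] is proportional to the one-way flux

$$
\mathcal F_{\rm TST}(E)=\int_{\dot\phi>0}\delta(E-H)\,\delta(\phi)\,\dot\phi\;dl_1\,dl_2\,d\phi\,dp_1\,dp_2\,dp ,
$$

where $p_{1,2}=s\pm d$. Let $\mathcal F_{\rm pass}(E)$ be the flux of complete passages from $\phi=-\pi/3$ to $\phi=\pi/3$, each counted once at its last crossing of $\phi=0$. The ratio $\kappa=\mathcal F_{\rm pass}/\mathcal F_{\rm TST}\le1$ is the transmission coefficient of the strip.

**Corollary.** *Between the saddle energy and $-\epsilon_{\rm LJ}$, we have $\kappa(E)=1$ if and only if $E\le E_1$.*

*Proof.* For $E\le E_1$ this is Theorem 2(a). For $E_1<E<-\epsilon_{\rm LJ}$ the bending equation is elliptic by Theorem 1, so each of its real solutions changes sign infinitely often. By continuous dependence, an open set of crossings near $\mathcal O_E$ is followed by another crossing inside the strip. This set has positive flux and does not contribute to $\mathcal F_{\rm pass}$. ∎

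Reference [5] found no marked effect of DIC on the rate. The corollary shows that local recrossing is entirely absent up to $E_1$ and present at every higher energy in this range. It does not give the size of $1-\kappa$, and it does not concern returns from beyond $|\phi|=\pi/3$.

## VII. SUMMARY

The onset of DIC in the three-body Lennard-Jones system is sharp. Up to $E_1$, a single monotone function rules out trapping and recrossing for all excitations. Between $E_1$ and $E_2$ the in-phase orbit is linearly stable, and except at finitely many energies most nearby trajectories remain straight forever. Above $E_2$ that orbit is unstable to the antiphase mode all the way to dissociation.

Two questions remain. The first is the volume of the trapped set. The second is the fate of nonsymmetric motions above $E_2$: the antiphase instability acts along the molecular axis, so other motions may still keep the conformation straight.

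## APPENDIX A: ROOTS OF THE CONTINUED FRACTIONS

### 1. Convergence and bounds

For $j\ge j_0$ the recurrence (8) is uniformly diagonally dominant:

$$
\sup_{j\ge j_0}\frac{e\,(|P(j-1)|+|P(-j-1)|)}{2\delta_j}<1,\qquad \delta_j>0 .
$$

This holds with $j_0=1$ for bending and $e\le3/4$, and with $j_0=3$ for the antiphase mode and $e<1$. To check it, use $\frac12[P(j-1)+P(-j-1)]=j^2-\frac16-\alpha$. Both terms are positive except in the antiphase row $j=3$, where the mean of their absolute values is $2.5<\delta_3$.

The contraction principle now gives a unique bounded tail for given $a_{j_0-1}$. It decays exponentially, satisfies $|a_{j+1}|\le|a_j|$, and is the limit of truncations. Consequently

$$
0<\delta_j-\tfrac e2|P(-j-1)|\le R_j\le\delta_j\qquad(j\ge j_0). \tag{A1}
$$

Induction on the truncated fractions shows that $R_j$ is decreasing and concave in $y$, as long as the later denominators are positive. The lower $R_j$ are defined by Eq. (9).

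### 2. Bending

The constants are $\delta_j=j^2+0.00381494$, $P(-\frac12)=0.166606$, and

$$
b_0=0.1666158,\quad b_1=5.777483,\quad b_2=40.9992,\quad b_{1/2}=1.33319,\quad b_{3/2}=17.2495 .
$$

For $e\le3/4$, Eqs. (A1) and (9) give $R_1>0$ and, successively,

$$
R_{5/2}>3,\qquad R_{3/2}>1.44,\qquad R_{1/2}>0.12>\tfrac e2P(-\tfrac12).
$$

Only the first condition in Eq. (10) can hold, and its left-hand side is strictly decreasing in $y$.

For $e\le0.2127$ we have $R_3>7.7$, and hence $3.94<R_2<4.004$. It follows that $\delta_0R_1-2yb_0$ exceeds $8\times10^{-7}$ at $e=0.2126$ and is below $-10^{-6}$ at $e=0.2127$. This locates the unique root $e_1$.

### 3. Antiphase mode

Here $\delta_j=j^2-3.026338$, and

$$
b_0=43.3229,\quad b_1=20.9372,\quad b_2=0.165742,\quad b_{5/2}=4.447883 .
$$

For $e<1$ we have $R_3>3.5$, so $0.96<R_2<0.974$ and $R_1<0$. Moreover,

$$
\delta_0R_1-2yb_0>3.026\left(2.026+\frac{20.93\,y}{0.974}\right)-86.65\,y>0\qquad(y<\tfrac14).
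$$

Hence there is no periodic solution.

Next, $R_{7/2}>4.9$ gives $2.9<R_{5/2}<3.224$ and $R_{3/2}<0$. Multiplying the antiperiodic conditions by $R_{3/2}/e^2$ turns them into $\Phi_\pm(e)=0$, where

$$
\Phi_\pm=(2.776338\pm3.416270\,e)\left(\frac{0.776338}{e^2}+\frac{1.978043}{R_{5/2}}\right)-8.497686 . \tag{A2}
$$

The four constants outside $R_{5/2}$ and $b_{1/2}/4=8.497686$ are, in order, $-\delta_{1/2}$, $-P(-\frac12)/2$, $-\delta_{3/2}$ and $b_{3/2}/4$.

We have $\Phi_+>(2.776+3.416e)(0.776/e^2+0.613)-8.498$. This bound decreases on $(0,1]$ and exceeds $0.1$ at $e=1$. Thus $\Phi_+$ has no root.

For $e\ge1/2$, the product in $\Phi_-$ is less than $4.1$, so $\Phi_-<0$. For $e\le1/2$, concavity gives $|dR_{5/2}/dy|\le0.324/(3/16)<1.8$. Both factors in the product are then positive and decreasing, so $\Phi_-$ has at most one root.

For $0.3859\le e\le0.3860$ we have $7.58<R_{7/2}<9.224$, and hence $3.201<R_{5/2}<3.206$. This yields $\Phi_-(0.3859)>0.002$ and $\Phi_-(0.3860)<-0.001$, which locates $e_2$.

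## APPENDIX B: ESTIMATES IN THE STRIP

Throughout this appendix $E\le E_1$ and $0\le w\le1/2$.

### 1. Accessible region

Write $U=\epsilon_{\rm LJ}(v^2-2v)$ with $v(r)=(B/A)r^{-6}$, and put $v_i=v(l_i)$. Since $l_3^2\ge3l^2\ge3l_1l_2$, we have $v_3\le v(l)/27\le(v_1+v_2)/54$. Using $U(l_3)\ge-2\epsilon_{\rm LJ}v_3$, we get

$$
\frac K{\epsilon_{\rm LJ}}+\sum_{i=1,2}\left(v_i-\frac{55}{54}\right)^2\le\frac{E_1}{\epsilon_{\rm LJ}}+2\left(\frac{55}{54}\right)^2<0.1356 .
$$

Therefore

$$
K<0.0112,\quad v_{1,2}>0.65,\quad 0.948<l_{1,2}<1.076,\quad |\zeta|<0.064,\quad n<1.005 . \tag{B1}
$$

The potential is convex for $v>7/13$, so $U(l_1)+U(l_2)\ge2U(l)$. The same estimate then gives $2[v(l)-55/54]^2<0.1356$. With $h=u-1$ and $u=l^{-6}$, this implies

$$
-0.25<h<0.27,\qquad 0.96<l<1.05,\qquad v(l)<1.28 . \tag{B2}
$$

### 2. Bounds on $f$ and $\Gamma$

In this subsection a prime on $f$ or $\psi$ denotes $d/dh$. Define

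$$
\Delta=e_1^2-h^2,\qquad N=\frac{1/6+5f/6+f^2}{u},\qquad c=c_0-c_1h,
$$

where $c_0=(B-A)/2$ and $c_1=1/16386$. Substituting Eq. (11) in the bending equation gives

$$
\Delta\,(N-f')+hf=c . \tag{B3}
$$

This is Eq. (12), because $\Gamma=6u(N-f')$, $E_1-2W=\Delta/6$, $FW'=-uhf$, and $l^2k(2l)=uc$.

The function $\Xi$ does not vanish at $h=\pm e_1$, since $\xi'=0$ there. Thus $f$ is regular at these points, and Eq. (B3) fixes its values. We may write

$$
f=\gamma h-c_1+\Delta\psi,\qquad \gamma=c_0/e_1^2\in(0.0843,0.0845),
$$

with $\psi$ analytic near $\pm e_1$. Then

$$
\Delta\psi'-3h\psi=N-2\gamma,\qquad \Gamma=6u(\gamma-h\psi). \tag{B4}
$$

We claim that $|\psi|<0.1$ for $|h|\le0.27$. Wherever $|\psi|\le0.1$, and also at $h=\pm e_1$, we have $|f-\gamma h|<0.0046$ and $|f|<0.028$. The identity

$$
u(N-2\gamma)=\left(\tfrac16-2\gamma\right)-\tfrac76\gamma h+\tfrac56(f-\gamma h)+f^2
$$

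then gives $|N-2\gamma|\le0.0096+0.136|h|$.

Integrate Eq. (B4) with the factor $|\Delta|^{1/2}$, starting from the nearer of the points $\pm e_1$. On the interval of integration,

$$
\int|\Delta|^{1/2}\,dh\le\frac{|\Delta(h)|^{3/2}}{e_1},\qquad \int|\Delta|^{1/2}|h|\,dh=\frac{|\Delta(h)|^{3/2}}3 .
$$

As long as $|\psi|\le0.1$ on that interval, we obtain

$$
|\psi|\le0.0096/e_1+0.136/3<0.091 .
$$

At $h=\pm e_1$ the same bound follows directly from Eq. (B4). Continuity proves the claim and excludes poles.

In the range (B2) we conclude that

$$
|f|<0.028,\qquad 0.26<\Gamma<0.85 . \tag{B5}
$$

If $f>0$, then $h>-0.055$, and consequently $\Gamma>0.43$ and $v(l)>0.95$.

### 3. Kinetic part

From Eq. (B1) we have $0<g_1<3.1$ and $0\le g-2-C\le7.1(n-1)$. Also,

$$
2-C-nC=2w-(n-1)C,\qquad 6-3C-gC\ge-7.1(n-1).
$$

The coefficients in $\mathcal Q$ therefore obey the following bounds.

| Monomial | Bound on the coefficient |
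|---|---|
| $s^2$ | at least $0.77w-0.13\zeta^2$ |
| $d^2$ | at least $1$ |
| $\rho^2$ | at least $0.91+2.5\Gamma$ |
| $\zeta sd$ | modulus at most $0.113$ |
| $S\rho d$ | modulus at most $0.12$ |
| $S\rho s$ | modulus at most $1.1+\Gamma$ |

Since $S^2\le2w$, the three mixed terms are controlled by

$$
\begin{aligned}
0.113|\zeta sd|&\le\tfrac12d^2+0.01\zeta^2s^2,\\
0.12|\rho d|&\le\tfrac12d^2+0.01\rho^2,\\
(1.1+\Gamma)|S\rho s|&\le(0.9+2.5\Gamma)\rho^2+\frac{(1.1+\Gamma)^2}{1.8+5\Gamma}\,ws^2 .
\end{aligned}
$$

The last fraction is convex in $\Gamma$ and is below $0.68$ at both $\Gamma=0$ and $\Gamma=0.85$. Hence $\mathcal Q\ge-0.14\zeta^2s^2$.

The quantities $s\pm d$ are the momenta of the end particles along their bonds, so $s^2\le K<0.0112$. This gives $\mathcal Q\ge-0.002z^2$.

### 4. Potential part

Decompose $V=2W+D-\Lambda$, where

$$
D=\int_{-|z|}^{|z|}(|z|-|r|)\,U''(l+r)\,dr,\qquad
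\Lambda=U(2l)-U(l_3)=\lambda\int_0^wk\big(l_3(w')\big)\,dw' .
$$

Write $k_0=k(2l)$ and $k_3=k(l_3)$. Equation (12) gives

$$
\mathcal P=\Gamma(E_1-E)+\left(\Gamma D+\tfrac12FD_l\right)-\left(\Gamma\Lambda+\tfrac12F\Lambda_l\right)+\lambda(k_3-k_0)-k_0z^2 . \tag{B6}
$$

*The terms in $D$.* For $v>0.65$ we have $U''>0$, $U'''<0$, $U^{(4)}>0$, and

$$
-\frac{rU'''}{U''}=14+\frac{42}{13v-7},\qquad -\frac{rU^{(5)}}{U^{(4)}}=16+\frac{72}{65v-12}<18.4 .
$$

Thus $D_l\le0$, and Jensen's inequality gives $D\ge U''(l)z^2\ge1.9z^2$. If $f\le0$, then $\Gamma D+\frac12FD_l\ge0.26D$.

If $f>0$, consider $(22/l)U''(r)+U'''(r)$ as a function of $r$. It is convex between $l_1$ and $l_2$, because $18.4/0.948<22/1.05$. It is positive at $r=l$, because $v(l)>0.95$. Jensen's inequality now gives $lD_l\ge-22D$. In either case,

$$
\Gamma D+\tfrac12FD_l\ge(0.43-11\times0.028)D\ge0.22z^2 .
$$

*The terms in $\Lambda$.* For $l_3\le r\le2l$ we have $v(r)<0.048$, so

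$$
-\frac{d\ln k}{d\ln r^2}=4-\frac{3v}{1-v}\in[3,4].
$$

In particular $0\le\Lambda\le w\lambda k_3$. Since $l\partial_l\ln\lambda=2n$ and $0\le l\partial_l\ln l_3^2\le2$, we also have $|l\Lambda_l|\le6\Lambda$. Therefore

$$
\Gamma\Lambda+\tfrac12F\Lambda_l\le(0.85+3\times0.028)\Lambda\le0.94\,w\lambda k_3 .
$$

*The remaining terms.* The same logarithmic derivative gives

$$
k_0/k_3\le\left(1-\frac{w}{2n}\right)^3\le1-1.15w .
$$

From $l^2k_0=uc$ we get $k_0<0.006$ and $\lambda k_3\ge\lambda k_0>0.0028$. Substitution in Eq. (B6) yields

$$
\mathcal P\ge0.21\,w\lambda k_3+0.21z^2\ge0.0005w+0.2z^2 .
$$

This completes the proof of Eq. (16).

## APPENDIX C: TWIST AT THE SADDLE

### 1. Birkhoff normal form

Label the in-phase, antiphase and bending modes by $s,a,b$, with coordinates $Q_s=x-1$, $Q_a=Z$, $Q_b=Y$. Put $\Omega_s=W''$, $\Omega_a=3U''$ and $\Omega_b=3k$. Through fourth order in $Z$ and $Y$,

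$$
\frac V2=W(x)+\tfrac12\Omega_a(x)Z^2+\tfrac12\Omega_b(x)Y^2+\tfrac38U^{(4)}Z^4+\tfrac94k''Z^2Y^2+\frac{9k'}{8x}Y^4 .
$$

The values at $x=1$ are as follows, with $q_j$ the coefficient of $Q_j^4$.

| $j$ | $\Omega_j$ | $\Omega_j'$ | $\Omega_j''$ | $q_j$ |
|---|---|---|---|---|
| $s$ | $6$ | $-126$ | $2226$ | $92.75$ |
| $a$ | $18.158031$ | $-379.23568$ | $6688.721$ | $836.0902$ |
| $b$ | $-0.02288965$ | $18.180920$ | $-415.59752$ | $6.817845$ |

The frequencies $\omega_j=\sqrt{\Omega_j}$ have no integer relation of order at most four, since $\omega_b$ is imaginary and $\omega_a/\omega_s\simeq1.740$. A canonical transformation respecting both symmetries therefore brings Eq. (3), up to a constant, to

$$
\sum_j\Omega_jm_j+\sum_{i\le j}X_{ij}m_im_j+O(5),\qquad m_j=\frac{p_j^2+\Omega_jQ_j^2}{2\Omega_j}. \tag{C1}
$$

The $X_{ij}$ are the usual anharmonic constants [19]. One averages the quartic terms over the linear motion, for which $\langle Q_j^2\rangle=m_j$. Each harmonic $\varphi_\nu$ of frequency $\nu$ in the cubic force on mode $j$ then adds $-\langle\varphi_\nu^2\rangle/[2(\Omega_j-\nu^2)]$. This gives

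$$
\begin{aligned}
X_{jj}&=\tfrac32q_j-\frac{\Omega_j'^2}{8\Omega_s}-\frac{\Omega_j'^2}{16(\Omega_s-4\Omega_j)}&&(j=s,a,b),\\
X_{sj}&=\tfrac14\Omega_j''-\frac{\Omega_s'\Omega_j'}{4\Omega_s}+\frac{\Omega_j'^2}{2(\Omega_s-4\Omega_j)}&&(j=a,b),\\
X_{ab}&=\tfrac34\Omega_b''+\tfrac12(\Omega_a+\Omega_b)-\frac{\Omega_a'\Omega_b'}{4\Omega_s}.
\end{aligned}
$$

The normalization is algebraic, so these rational formulas hold for $\Omega_b<0$ as well. Their values are

$$
\begin{gathered}
X_{ss}=-136.5,\quad X_{aa}=-1607.2,\quad X_{bb}=-0.05104,\\
X_{sa}=-1398.0,\quad X_{sb}=18.682,\quad X_{ab}=-15.345 .
\end{gathered}
$$

Setting $m_s=-(\Omega_am_a+\Omega_bm_b)/6$ in the quartic part gives $T=T_{aa}m_a^2+T_{ab}m_am_b+T_{bb}m_b^2$, with

$$
T_{aa}\simeq1373,\qquad T_{ab}\simeq-74.06,\qquad T_{bb}\simeq0.0182 . \tag{C2}
$$

Hence $T_{bb}>0$ and $4T_{aa}T_{bb}-T_{ab}^2<-5000$.

### 2. The limit $e\to0$

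Rescale all variables in Eq. (C1) by $e$. The energy surface of $\mathcal O_E$ becomes

$$
\sum\Omega_jm_j+e^2\sum X_{ij}m_im_j+O(e^3)=\tfrac1{12},
$$

where the remainder is analytic on a fixed domain. Solve this equation for the action of mode $s$, and use the angle of that mode as time.

The return map then has the linear part of the harmonic flow over the time $2\pi/\omega_s$, up to $O(e^2)$. Its quartic generator is $(2\pi/\omega_s)e^2T+O(e^3)$. Undoing the rescaling gives

$$
\Theta\to\frac{2\pi}{\omega_s}T,\qquad L_j\to\eta_j(\partial_q^2+\Omega_j\partial_p^2),\qquad \eta_j=\frac{\sin(2\pi\omega_j/\omega_s)}{\omega_j}\ne0 .
$$

This return map is conjugate to the one in Sec. V by a symplectic map respecting the symmetries. It therefore has the same invariants (18).

In the limit, $L_jm_j=2\eta_j$ and $L_j^2m_j^2=16\eta_j^2$. Consequently

$$
\tau_{bb}\to\frac{32\pi}{\omega_s}\eta_b^2\,T_{bb},\qquad
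\mathcal D\to\frac{256\pi^2}{\omega_s^2}\,\eta_a^2\eta_b^2\left(4T_{aa}T_{bb}-T_{ab}^2\right).
$$

Both limits are nonzero by Eq. (C2).
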